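\documentclass[11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,esint,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diver}{div}

\title[A Directional Cut-off Lemma and the Continuity Equation]{A Directional Cut-off Lemma,\\ with a Short Proof of Uniqueness and Lagrangianity\\ for the Continuity Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Caravenna and Crippa: locally integrable weak solutions of the continuity equation are unique, Lagrangian and renormalized, if the vector field is $W^{1,p}$ with $p$ above the dimension and its forward-backward integral curves are almost everywhere trivial. We test the equation with cut-off functions of a flow-tube, given by a one-line formula. The argument needs no extension theorem, no Lusin--Lipschitz estimate for the flow and no superposition principle. In two complements we give short proofs of the directional Lipschitz extension lemma of Caravenna and Crippa, and of the recent result of Colombo and Sorella that the triviality assumption holds automatically.
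\end{abstract}

\maketitle

\section{Introduction}

\subsection{The continuity equation and its characteristics}
Let $b:[0,T]\times\R^n\to\R^n$ be a locally bounded vector field. This paper concerns the problem
\begin{equation}\label{e:pde}
\partial_t u+\diver(bu)=0,\qquad u(0,\cdot)=u_0 .
\end{equation}
Write $D\varphi=\partial_t\varphi+b\cdot\nabla\varphi$. For locally integrable $u$, $u_0$ and $f$, we call $u$ a \emph{weak solution} with datum $u_0$ and source $f$ if
\begin{equation}\label{e:weak}
\iint \big(u\,D\varphi+f\varphi\big)\,dx\,dt+\int u_0\,\varphi(0,\cdot)\,dx=0
\qquad\text{for all }\varphi\in C_c^\infty([0,T)\times\R^n).
\end{equation}
Problem~\eqref{e:pde} is the case $f=0$. By mollification and dominated convergence, \eqref{e:weak} extends to Lipschitz functions $\varphi$ with compact support in $[0,T)\times\R^n$. The question is whether every weak solution is carried by the characteristics, that is, by the solutions of $\dot y=b(t,y)$.

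\subsection{The DiPerna--Lions theory}
Assume that
\begin{equation}\label{e:dpl}
b\in L^1_t(W^{1,1}_{\loc}),\qquad \diver b\in L^1_t(L^\infty),\qquad
\frac{|b|}{1+|x|}\in L^1_t(L^1)+L^1_t(L^\infty).
\end{equation}
From~\cite[\S\,III]{DPL} we use only the existence of the regular Lagrangian flow (see also~\cite[\S\,2]{CC1}). This is a Borel map $X:[0,T]\times\R^n\to\R^n$ such that, for a.e.~$x$, the curve $X(\cdot,x)$ is an absolutely continuous solution of $\dot y=b(t,y)$, $y(0)=x$, and such that for some constant $C$
\begin{equation}\label{e:compr}
C^{-1}\Ll^n\le X(t,\cdot)_\#\Ll^n\le C\Ll^n\qquad\text{for all }t\in[0,T].
\end{equation}
Set $\Phi(t,x)=(t,X(t,x))$, let $\varrho$ be a Borel density of $\Phi_\#\Ll^{n+1}$ with values in $[C^{-1},C]$, and define the Jacobian of the flow as $J=1/(\varrho\circ\Phi)$. Then
\begin{equation}\label{e:cov}
\iint g\,dx\,dt=\iint (g\circ\Phi)\,J\,dx\,dt\qquad\text{for $g$ nonnegative or integrable.}
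\end{equation}
As in~\cite{CC1}, we say that $u$ is \emph{Lagrangian} if
\begin{equation}\label{e:lag}
u(t,X(t,x))\,J(t,x)=u_0(x)\qquad\text{for a.e. }(t,x).
\end{equation}
We say that $u$ is \emph{renormalized} if, for every $\beta\in C^1(\R)$ with $\beta(s)$ and $s\beta'(s)$ bounded, $\beta(u)$ is a weak solution with datum $\beta(u_0)$ and source $(\beta(u)-u\beta'(u))\diver b$.

\subsection{Main result}
The uniqueness theorem of~\cite{DPL} requires $u$ and $\nabla b$ to have dual integrability. Caravenna and Crippa~\cite[Theorem~1.1]{CC2} removed this requirement for $b\in L^\infty_t(W^{1,p}_{\loc})$ with $p>n$, under an assumption on forward-backward integral curves (Definition~\ref{d:fb}). We take the representative of such a field which is continuous in space, and set it to zero on a negligible set of times. By Morrey's inequality, on each cylinder $[0,T]\times\overline B_R$,
\begin{equation}\label{e:cont}
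b\text{ is Borel and bounded,}\qquad |b(t,x)-b(t,y)|\le\omega(|x-y|),
\end{equation}
where $\omega=\omega_R$ is nondecreasing and $\omega(0^+)=0$. Our purpose is to give a simple proof of their theorem, in the following form.

\begin{theorem}\label{T:main}
Let $b$ satisfy~\eqref{e:dpl}. Assume that $b\in L^\infty([0,T];W^{1,p}_{\loc}(\R^n;\R^n))$ with $p>n$, or merely that~\eqref{e:cont} holds on each cylinder. Assume that, for a.e.~$x$, every forward-backward integral curve starting at $(0,x)$ is trivial. Let $u_0\in L^1_{\loc}(\R^n)$.
\begin{enumerate}
\item Problem~\eqref{e:pde} has at most one weak solution in $L^1_{\loc}([0,T]\times\R^n)$, and any such solution is Lagrangian and renormalized.
\item Formula~\eqref{e:lag} defines a function $u$ almost everywhere, and $u$ is a weak solution whenever it is locally integrable. This holds for every $u_0$ if $|b|/(1+|x|)\in L^1_t(L^\infty)$, and for every $b$ as above if $u_0\in L^1+L^\infty$.
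\end{enumerate}
\end{theorem}

\begin{remark}
In~\cite{CC2} existence is stated without the proviso of local integrability. The proviso is automatic for bounded fields, which are the setting of~\cite[\S\S\,2--4]{CC2}. Under the growth condition in~\eqref{e:dpl} it cannot be dropped: Remark~\ref{r:ex} gives a smooth field and a datum for which no locally integrable solution exists. By part~(1), the criterion in part~(2) is necessary and sufficient.
\end{remark}

\begin{remark}
Theorem~\ref{T:main} includes the variant for continuous fields with $p>1$ in~\cite[Remark~1.3]{CC2}, and also allows $p=1$. Source terms are covered by Proposition~\ref{p:lag}.
\end{remark}

\subsection{Earlier proofs}
The proof in~\cite{CC1,CC2} transports a Lipschitz test function by the flow. The estimates of Crippa and De Lellis~\cite{CDL} make the result Lipschitz on a large flow-tube. It is then extended to the whole space with control of its derivative along $b$. This directional extension lemma occupies most of~\cite{CC2}. It rests on distances built from a multi-flow, two characterizations of their limit, and the convergence of the associated Lipschitz constants.

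A second route goes back to Ambrosio and Bernard~\cite{AB}, who used Smirnov's theorem~\cite{S} to decompose a signed solution into forward-backward curves. Colombo and Sorella~\cite{CS} have recently followed this route on the torus. They obtain the decomposition from Ambrosio's superposition principle, after a reflection in time; see~\cite[Lemma~2.2 and Remark~2.4]{CS}, and~\cite[Lemma~4.1]{CS} for the uniqueness criterion. This is short once the principle is granted. The work then lies in the principle itself~\cite[Theorem~8.2.1]{AGS}, which constructs a measure on the space of curves by regularization, tightness and a passage to the limit for a discontinuous field. The principle also requires finite total mass, which the solutions in Theorem~\ref{T:main} need not have.

Colombo and Sorella prove much more, namely the sharp range of exponents for uniqueness of signed solutions. In particular they show, by an optimal matching argument, that for $p>n$ forward-backward curves on the torus are almost everywhere trivial~\cite[Theorem~1.7]{CS}.

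\subsection{Strategy of the proof of Theorem~\ref{T:main}}
A solution is Lagrangian if its mass is conserved in every compact flow-tube $\K$. It is therefore enough to approximate the indicator $\one_\K$ by Lipschitz functions $\chi_k$ such that $D\chi_k\to0$ boundedly almost everywhere. We take
\[
\chi_k=\big(1-d_k(\cdot,\K)\big)^+,
\]
where $d_k$ is the length distance in which motion along $\pm(1,b)$ has unit cost and deviation from it has cost $k$. As $k\to\infty$, curves of bounded cost converge to forward-backward curves, and these cannot leave $\K$. Hence $\chi_k\to\one_\K$.

Two ideas are taken from~\cite{CC1,CC2}: to penalize transversal motion, and to seek a uniform bound only on the derivative along $b$. Lemma~\ref{l:closure} is the counterpart of~\cite[Lemma~2.11]{CC2}. The simplification is to use the distance itself as the test function. Nothing then has to be extended, no Lipschitz constants have to converge, and the flow need not be Lipschitz on any set. Functions defined by optimizing over curves also appear as the width functions of Alberti, Cs\"ornyei and Preiss (see~\cite{AM}), and localization of the equation on trajectories is used in~\cite{ABC,BB}.

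The whole proof is in \S\S\,\ref{s:dist}--\ref{s:appl}. Besides the existence of the flow, it uses only basic real analysis, chiefly the theorems of Ascoli--Arzel\`a, Rademacher and Lusin. The last two sections are complements and are not needed for it. In \S\,\ref{s:ext} we recover the extension lemma of~\cite{CC2}. In \S\,\ref{s:triv} we show, with another cut-off function, that for $p>n$ the triviality assumption can be deleted.

\section{Integral curves and a family of distances}\label{s:dist}

\begin{definition}[\cite{CC2}]\label{d:fb}
A \emph{forward-backward integral curve} of duration $S\ge0$ is a Lipschitz curve $\gamma=(\tau,z):[0,S]\to[0,T]\times\R^n$ with $|\dot\tau|=1$ and $\dot z=\dot\tau\,b(\gamma)$ a.e. It is an \emph{integral curve} if $\dot\tau=1$ a.e. It is \emph{trivial} if its image lies in the image of an integral curve.
\end{definition}

Since $\dot\tau=0$ a.e.\ on the preimage under $\tau$ of a null set, changing $b$ on a negligible set of times does not affect these notions.

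Fix a cylinder $Q=[0,T]\times\overline B_R$ on which~\eqref{e:cont} holds, and set $A=1+\sup_Q|b|$. If~\eqref{e:cont} holds globally we also allow $Q=[0,T]\times\R^n$.

\begin{definition}[Distances]
For an integer $k\ge1$ and a Lipschitz curve $\gamma=(\tau,z)$ in $Q$, let
\begin{equation}\label{e:length}
\ell_k(\gamma)=\int\Big(|\dot\tau|+k\,|\dot z-\dot\tau\,b(\gamma)|\Big)\,ds .
\end{equation}
Let $d_k(P,P')$ be the infimum of $\ell_k$ over such curves joining $P$ and $P'$. We call $\gamma$ \emph{$k$-admissible} if the integrand in~\eqref{e:length} is at most $1$ a.e.
\end{definition}

The integrand lies between $|\dot\gamma|/A$ and $2kA|\dot\gamma|$. As $Q$ is convex, $d_k$ is a distance and
\begin{equation}\label{e:equiv}
A^{-1}|P-P'|\le d_k(P,P')\le 2kA\,|P-P'| .
\end{equation}
Any curve, parametrized by its $\ell_k$-length, is $k$-admissible on $[0,\ell_k(\gamma)]$. Forward-backward integral curves in $Q$ are $k$-admissible for all $k$.

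Admissible curves are $A$-Lipschitz and have $|\dot\tau|\le1$. For any curve with these two properties, freezing the space variable and substituting $t=\tau(r)$ gives
\begin{equation}\label{e:freeze}
\left|\int_s^{s+h}\dot\tau(r)\,b(\gamma(r))\,dr-\int_{\tau(s)}^{\tau(s+h)}b(t,z(s))\,dt\right|\le h\,\omega(Ah).
\end{equation}
Hence a $k$-admissible curve satisfies
\begin{equation}\label{e:step}
\left|z(s+h)-z(s)-\int_{\tau(s)}^{\tau(s+h)}b(t,z(s))\,dt\right|\le h\Big(\frac1k+\omega(Ah)\Big).
\end{equation}

\begin{lemma}\label{l:closure}
Suppose that $P_k\to P$, $P_k'\to P'$ and $d_k(P_k,P'_k)\le S_k\to S<\infty$ along a sequence of indices $k\to\infty$. Then a forward-backward integral curve of duration at most $S$ joins $P$ and $P'$.
\end{lemma}

\begin{proof}
Join $P_k$ to $P_k'$ by a $k$-admissible curve on $[0,S_k+1/k]$, and continue it as a constant. By Ascoli--Arzel\`a, a subsequence converges uniformly to an $A$-Lipschitz curve $\gamma=(\tau,z)$ with $|\dot\tau|\le1$, $\gamma(0)=P$ and $\gamma(S)=P'$. The left hand side of~\eqref{e:step} is continuous under uniform convergence, so $\gamma$ satisfies~\eqref{e:step} without the term $1/k$. By~\eqref{e:freeze}, the function $s\mapsto z(s)-\int_0^s\dot\tau\,b(\gamma)$ changes by at most $2h\,\omega(Ah)=o(h)$ over an interval of length $h$. It is therefore constant, that is, $\dot z=\dot\tau\,b(\gamma)$ a.e.

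It remains to reparametrize by $\sigma(s)=\int_0^s|\dot\tau|$. Since $|\dot\gamma|\le A\dot\sigma$, we have $\gamma=\tilde\gamma\circ\sigma$ with $\tilde\gamma$ Lipschitz on $[0,\sigma(S)]\subset[0,S]$. The map $\sigma$ sends null sets and $\{\dot\sigma=0\}$ to null sets, so the chain rule gives $\dot{\tilde\gamma}=\pm(1,b(\tilde\gamma))$ a.e.
\end{proof}

\section{The directional cut-off lemma}\label{s:cut}

\begin{lemma}\label{l:cut}
Let $\K\subset Q$ be a nonempty compact set which contains every forward-backward integral curve starting in it. Then the functions $\chi_k=(1-d_k(\cdot,\K))^+$ are Lipschitz on $Q$, and
\[
\chi_k\to\one_\K\ \text{ everywhere},\qquad D\chi_k\to0\ \text{ a.e.},\qquad |D\chi_k|\le1\ \text{ a.e.}
\]
\end{lemma}

\begin{proof}
Each $\chi_k$ is $1$-Lipschitz for $d_k$, hence Lipschitz by~\eqref{e:equiv}, hence differentiable a.e. On $\K$ it takes its maximum value $1$, so its gradient vanishes a.e.\ on $\K$. If $P\notin\K$, then $d_k(P,\K)\to\infty$: otherwise the compactness of $\K$ and Lemma~\ref{l:closure} would give a forward-backward integral curve from $\K$ to $P$. So for each large $k$ the function $\chi_k$ vanishes near $P$. This proves both limits.

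For a.e.~$P=(t,x)$ in the interior of $Q$, the function $\chi_k$ is differentiable at $P$ and $t$ is a Lebesgue point of $b(\cdot,x)$. Set $v=b(P)$. Computing $\ell_k$ on a segment, we find as $h\downarrow0$
\[
|\chi_k(t+h,x+hv)-\chi_k(t,x)|\le h+k\int_0^h|v-b(t+s,x)|\,ds+kh\,\omega(Ah)=h+o(h).
\]
Thus $|D\chi_k(P)|\le1$.
\end{proof}

\section{Application to the continuity equation}\label{s:appl}

Let $b$ be as in Theorem~\ref{T:main}. Call $x$ \emph{good} if $\Phi(\cdot,x)$ is an integral curve starting at $(0,x)$ and all forward-backward integral curves starting at $(0,x)$ are trivial. Almost every point is good. Write $\Gamma_x=\Phi([0,T]\times\{x\})$. For good $x$,
\begin{equation}\label{e:inv}
\text{a forward-backward integral curve starting on $\Gamma_x$ stays in $\Gamma_x$.}
\end{equation}
Indeed, run along $\Gamma_x$ from time $0$ to time $T$, go back to the starting point of the given curve, and then follow it. The resulting curve is trivial, so its image has only one point at each time.

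In particular, distinct good points have disjoint trajectories. By Lusin's theorem, applied to $x\mapsto X(\cdot,x)\in C([0,T];\R^n)$, there are compact sets $K_1,K_2,\dots$ of good points which cover almost all of $\R^n$, with $\Phi$ continuous on each $[0,T]\times K_j$.

\begin{proposition}\label{p:lag}
Let $u$, $f$ and $u_0$ be locally integrable, and set $U=(u\circ\Phi)J$ and $F=(f\circ\Phi)J$. Then $u$ is a weak solution with datum $u_0$ and source $f$ if and only if
\begin{equation}\label{e:ode}
U(t,x)=u_0(x)+\int_0^tF(s,x)\,ds\qquad\text{for a.e. }(t,x).
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{e:cov}, $U$ and $F$ are integrable on each $[0,T]\times K_j$.

Let $u$ be a weak solution and let $K\subset K_j$ be compact and nonempty. The flow-tube $\K=\Phi([0,T]\times K)$ is compact. Choose $R$ with $\K\subset[0,T]\times B_{R-1}$, and $\zeta\in C_c^\infty(B_R)$ equal to $1$ on $B_{R-1}$. By~\eqref{e:inv}, Lemma~\ref{l:cut} applies to $\K$. Test~\eqref{e:weak} with $\alpha(t)\zeta(x)\chi_k(t,x)$, where $\alpha\in C_c^\infty([0,T))$, and let $k\to\infty$. Dominated convergence gives
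\[
\iint_\K(u\alpha'+f\alpha)\,dx\,dt+\alpha(0)\int_Ku_0\,dx=0 .
\]
For good $x$ we have $\one_\K(\Phi(t,x))=\one_K(x)$. So by~\eqref{e:cov} this reads
\[
\int_K\left[\int_0^T(U\alpha'+F\alpha)\,dt+\alpha(0)\,u_0(x)\right]dx=0 .
\]
As $K$ and $j$ are arbitrary, the bracket vanishes for a.e.~$x$. Using a countable $C^1$-dense family of functions $\alpha$, we can take the exceptional set independent of $\alpha$. This is the weak form of~\eqref{e:ode}.

Conversely, assume~\eqref{e:ode} and let $\varphi\in C_c^\infty([0,T)\times\R^n)$. For a.e.~$x$, integration by parts in time gives
\[
\int_0^T\big(U\,(D\varphi)\circ\Phi+F\,\varphi\circ\Phi\big)\,dt+u_0(x)\,\varphi(0,x)=0 .
\]
Integrating in $x$ and applying~\eqref{e:cov} to the integrable function $uD\varphi+f\varphi$, we get~\eqref{e:weak}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Proposition~\ref{p:lag} with $f=0$, a locally integrable function is a weak solution of~\eqref{e:pde} exactly when it is Lagrangian. By~\eqref{e:cov}, two Lagrangian functions with the same datum agree a.e.

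The constant $1$ is a weak solution with datum $1$ and source $\diver b$. So the proposition shows that, after a change on a null set, $J$ is absolutely continuous in time, with $J(0,x)=1$ and $\partial_tJ=J\,(\diver b)\circ\Phi$. If $u$ is Lagrangian, then $\beta(u\circ\Phi)J=\beta(u_0/J)J$ has initial value $\beta(u_0)$ and time derivative
\[
\Big(\big[(\beta(u)-u\beta'(u))\diver b\big]\circ\Phi\Big)\,J .
\]
By the converse implication of the proposition, $u$ is renormalized. This proves~(1).

The map $\Phi$ is injective on $[0,T]\times\bigcup_jK_j$, and is a homeomorphism of each $[0,T]\times K_j$ onto its image. These images cover almost every point, by~\eqref{e:cov}. Thus~\eqref{e:lag} defines a measurable function $u$ a.e., and
\begin{equation}\label{e:mass}
\int_0^T\!\!\int_{B_R}|u|\,dx\,dt=\iint|u_0(x)|\,\one_{B_R}(X(t,x))\,dx\,dt .
\end{equation}
If $u_0\in L^1+L^\infty$, this is finite by~\eqref{e:compr}. It is also finite if $|b|/(1+|x|)\in L^1_t(L^\infty)$, since by Gronwall's lemma the trajectories which meet $B_R$ then start in a bounded set. This proves~(2).
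\end{proof}

\begin{remark}\label{r:ex}
The integral~\eqref{e:mass} can be infinite. Let $n=2$ and $T=2$, take $\eta\in C_c^\infty((-1,1))$ with $\eta(0)=1$, and set
\[
b=(-\partial_2H,\partial_1H),\qquad H(x)=x_1^2\,x_2\,\eta\big((1+x_1^4)\,x_2\big).
\]
This field is smooth and divergence-free. It is supported in $\{|x_2|\le(1+x_1^4)^{-1}\}$ and $|b|\le C(1+x_1^2)$, so $b\in L^1(\R^2)$. Its forward-backward integral curves are trivial by Gronwall's lemma. For $j=1,2,\dots$, the trajectory from $(j,0)$ is $(j/(1+jt),0)$, which lies in $B_1$ for $t\in[1,2]$. The same is true of the trajectories from a small disc $\Delta_j$ centred at $(j,0)$, of radius less than $1/2$. For the locally integrable datum $u_0=\sum_j\one_{\Delta_j}/\Ll^2(\Delta_j)$, the integral~\eqref{e:mass} diverges with $R=1$. By Theorem~\ref{T:main}(1), there is no locally integrable weak solution.
\end{remark}

\section{The directional Lipschitz extension lemma}\label{s:ext}

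Lemma~\ref{l:closure} also yields the other principal result of Caravenna and Crippa,~\cite[Theorem~4.3]{CC2}. Here~\eqref{e:cont} is assumed on $Q=[0,T]\times\R^n$. A function $\phi$ on a subset of $Q$ is \emph{$L$-directionally Lipschitz} if $|\phi(P)-\phi(P')|\le LS$ whenever two points $P,P'$ of its domain are joined by a forward-backward integral curve of duration $S$.

\begin{theorem}
Let $\K$ be a compact union of images of integral curves, each running from time $0$ to time $T$. Let $\phi:\K\to\R$ be Lipschitz and $L$-directionally Lipschitz, and let $\varepsilon>0$. Then $\phi$ has a Lipschitz extension to $Q$ which is $(L+\varepsilon)$-directionally Lipschitz.
\end{theorem}

\begin{proof}
As in~\cite{CC2}, it suffices to show that $\phi$ is $(L+\varepsilon)$-Lipschitz for some $d_k$. The McShane extension $\inf_{P\in\K}\{\phi(P)+(L+\varepsilon)d_k(P,\cdot)\}$ then has both properties.

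Suppose not. Then for each $k$ there are distinct $P_k,P_k'\in\K$, joined by a $k$-admissible curve $\gamma_k$ on $[0,S_k]$, with
\begin{equation}\label{e:bad}
(L+\varepsilon)S_k<|\phi(P_k)-\phi(P_k')| .
\end{equation}
Along a subsequence, $P_k\to P$, $P'_k\to P'$ and $S_k\to S<\infty$. Lemma~\ref{l:closure} gives $(L+\varepsilon)S\le|\phi(P)-\phi(P')|\le LS$, so $S=0$.

From $P_k$, follow an integral curve in $\K$, forward or backward, to the point $P''_k$ with the same time coordinate as $P'_k$. This arc has duration at most $S_k$. Applying~\eqref{e:step} to it and to $\gamma_k$, we get
\[
|P'_k-P''_k|\le2S_k\big(1/k+\omega(AS_k)\big)=o(S_k).
\]
Hence $|\phi(P_k)-\phi(P'_k)|\le LS_k+o(S_k)$, which contradicts~\eqref{e:bad}.
\end{proof}

\begin{remark}
In~\cite{CC2} directional Lipschitz continuity refers to a distance $d_0$. In our notation $d_0=\sup_kd_k'$, where $d_k'$ is the infimum of $\ell_k$ over finite chains of two kinds of pieces: paths at constant time, and arcs from a given dense family of integral curves. The two notions agree, as was shown in~\cite{CC2}. Here is a direct check.

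Since $d_k\le d'_k$, by Lemma~\ref{l:closure} two points at finite distance $d_0$ are joined by a forward-backward integral curve of duration at most $d_0$. Conversely, cut a forward-backward integral curve of duration $S$ into arcs of duration $h=S/m$. Replace each by an arc from the dense family with the same initial and final times, starting within distance $h^2$. By~\eqref{e:step}, the final points differ by at most $h^2+h\,\omega(h^2)+2h\,\omega(Ah)=o(h)$. Closing the gaps by segments and letting $m\to\infty$ gives $d'_k\le S$ for all $k$.
\end{remark}

\section{Triviality of forward-backward integral curves}\label{s:triv}

On the torus, and for bounded divergence, the next result is due to Colombo and Sorella~\cite[Theorems~1.7 and~5.2]{CS}. It answers~\cite[Question~1.6]{CC2} for the fields considered here.

\begin{theorem}\label{T:triv}
Let $b\in L^\infty([0,T];W^{1,p}_{\loc}(\R^n;\R^n))$, with $p>n$, satisfy~\eqref{e:dpl}. Then, for a.e.~$x$, every forward-backward integral curve starting at $(0,x)$ is trivial.
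\end{theorem}

We replace their optimal matching argument by a cut-off function around a single trajectory. To build it we average $b$ over balls of equal energy, in the spirit of the adaptive approximation of Birman and Solomjak~\cite{BS}. We then transport spheres by the averaged field, and discard those near which the flow stretches too much. Fix $n<q<p$ and set $w=1+|\nabla b|^q$. Constants $C$ depend only on $n$ and $q$.

\begin{lemma}\label{l:barrier}
There is $\delta=\delta(n,q)>0$ with the following property. Let $I=[t_0,t_1]$ and $b\in L^\infty(I;W^{1,p}_{\loc})$, with $b(t,0)=0$. Set $W(t)=\int_{B_4}w(t,x)\,dx$ and assume $\int_IW\le\delta$. Then every forward-backward integral curve in $I\times\R^n$ with $z(0)=0$ and duration at most $\delta$ stays in $I\times B_3$.
\end{lemma}

\begin{proof}
\underline{\sc Step 1}. Define $\rho=\rho(t,x)\in(0,1]$ and $\tilde b$ by
\[
\int_{B_\rho(x)}w(t,y)\,dy=\Ll^n(B_1),\qquad \tilde b(t,x)=\fint_{B_{\rho}(x)}b(t,y)\,dy .
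\]
By inclusion of balls, $\rho$ is $1$-Lipschitz in $x$. By H\"older's inequality and $q<p$, it is locally bounded away from zero, uniformly in $t$. The mean of $w$ on $B_\rho(x)$ is $\rho^{-n}$, so differentiation and Morrey's inequality give
\begin{equation}\label{e:tilde}
|\nabla\tilde b|\le2\fint_{B_\rho(x)}|\nabla b|\le2\rho^{-n/q},\qquad |b-\tilde b|\le C\rho^{1-n/q}\le C .
\end{equation}
Since $b(t,0)=0$ and $W\ge\Ll^n(B_4)$, we also have $|\tilde b|\le CW^{1/q}\le CW$ on $B_3$.

Multiply $\tilde b$ by a smooth compactly supported function equal to $1$ on $B_3$. Let $Z$ be the bi-Lipschitz flow of the product, with $Z(t_0,y)=y$, and define $\theta$ by $\theta(t,Z(t,y))=|y|$. For small $\delta$, trajectories move by at most $1/2$ while they are in $B_3$. Hence $\theta(t,0)\le1/2$ and $\{\theta\le2\}\subset I\times B_3$.

\underline{\sc Step 2}. For $c\in[1,2]$ let $m(t,c)=\max_{|y|=c}\rho(t,Z(t,y))^{-n/q}$. This function is bounded, measurable in $t$ and continuous in $c$. Set
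\[
E_t=\Big\{c\in[1,2]:\int_{t_0}^tm(s,c)\,ds\le1\Big\},\qquad \Lambda_t(c)=\Ll^1(E_t\cap[0,c])\quad\text{for }c\ge0 .
\]
The sets $E_t$ are compact and decrease with $t$. By~\eqref{e:tilde} and Gronwall's lemma, the pointwise Lipschitz constant of $\theta(t,\cdot)$ is at most $e^2<8$ where $\theta\in E_t$. Since $\Lambda_t$ is $1$-Lipschitz and locally constant outside $E_t$, the function $\psi_t=\Lambda_t\circ\theta(t,\cdot)$ is $8$-Lipschitz.

Suppose that $c\in E_t$ and $m(t,c)>\lambda$. Then there is $x\in B_3$ with $\theta(t,x)=c$ and $\rho(t,x)<\lambda^{-q/n}$. Considering the ball $B_\rho(x)$, we see that
\[
\Ll^n(B_1)\le\int_{B_4\cap\{|\psi_t-\Lambda_t(c)|\le8\lambda^{-q/n}\}}w(t,y)\,dy .
\]
Integrate over these values of $c$. The map $\Lambda_t$ pushes Lebesgue measure on $E_t$ to Lebesgue measure on an interval, so Fubini's theorem gives
\[
\Ll^1\big(\{c\in E_t:m(t,c)>\lambda\}\big)\le C\lambda^{-q/n}\,W(t).
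\]
Since $q>n$, we deduce $\int_{E_t}m(t,c)\,dc\le1+CW(t)\le CW(t)$. Each $c\in[1,2]\setminus E_{t_1}$ satisfies $\int_Im(t,c)\one_{E_t}(c)\,dt=1$. Therefore, for small $\delta$,
\[
\Ll^1([1,2]\setminus E_{t_1})\le\int_I\int_{E_t}m\,dc\,dt\le C\delta\le\tfrac12 .
\]

\underline{\sc Step 3}. The Lipschitz function $\chi=\Lambda_{t_1}\circ\theta$ vanishes for $x=0$ and is at least $1/2$ for $|x|\ge3$. It is constant along the flow $Z$, and it is $8$-Lipschitz in $x$ because $E_{t_1}\subset E_t$. Let $\gamma=(\tau,z)$ be a forward-backward integral curve with $z(s)\in B_3$. Apply~\eqref{e:step}, with $k\to\infty$, to both $b$ and $\tilde b$. By~\eqref{e:tilde}, at time $\tau(s+h)$ the trajectory of $\tilde b$ through $\gamma(s)$ is within $Ch+o(h)$ of $z(s+h)$. Hence $|(\chi\circ\gamma)'|\le C$ a.e.\ as long as $z\in B_3$. A curve with $z(0)=0$ thus needs duration at least $1/(2C)$ to leave $B_3$, and we take $\delta$ smaller than this.
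\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:triv}]
We select trajectories as in~\cite[Corollary~5.2]{CC2}. By the Hardy--Littlewood maximal inequality in $L^{p/q}$, the function $g(t,y)=\sup_{0<r\le1}\fint_{B_r(y)}w(t,\cdot)$ is locally integrable on $[0,T]\times\R^n$. By~\eqref{e:compr}, $g\circ\Phi$ is integrable on $[0,T]\times\{x:\sup_t|X(t,x)|\le R\}$ for each $R$. So for a.e.~$x$ the characteristic $Y=X(\cdot,x)$ satisfies $\int_0^Tg(t,Y(t))\,dt<\infty$. Fix such an $x$, and choose $\delta'\in(0,\delta]$ so that $\Ll^n(B_4)\int_Ig(t,Y(t))\,dt\le\delta$ for all intervals $I$ of length at most $\delta'$.

Let $(\tau,z)$ be a forward-backward integral curve of duration at most $\delta'$ which starts on the graph of $Y$, and let $I$ be the range of $\tau$. For $0<r\le1/4$, the curve $\big(\tau,(z-Y(\tau))/r\big)$ is a forward-backward integral curve of
\[
b_r(t,y)=\frac{b(t,Y(t)+ry)-b(t,Y(t))}{r}.
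\]
Since $\nabla b_r(t,y)=\nabla b(t,Y(t)+ry)$, this field satisfies the assumptions of Lemma~\ref{l:barrier}. Thus $|z-Y(\tau)|\le3r$, and letting $r\to0$ gives $z=Y(\tau)$. A curve of any duration is covered by finitely many such steps.
\end{proof}

\end{document}
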